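\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\parskip=\medskipamount
\newtheorem{theorem}{Theorem}
\newcommand{\res}{\operatorname{res}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\done}{\hfill$\Box$}

\title{Superposition of B\"acklund Transformations for the Boussinesq and Gelfand--Dickey Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Rasin and Schiff found a derivative-free superposition principle for 3 B\"acklund transformations (BTs) of
the Boussinesq equation, and asked in what sense the resulting lattice system is integrable. We treat the
Gelfand--Dickey hierarchy of any order $N$, Boussinesq being the case $N=3$. We prove that $n$ BTs have a
superposition principle in the fields of weight at most $w$ if and only if $n+w>N$. In particular, there is an
explicit derivative-free formula for $N$ BTs in terms of a single potential, and none for fewer. The formula
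defines a lattice system for one field. We give its Lax pair and a well-posed initial value problem, and prove
that every nondegenerate solution is given by Wronskians. For $N=3$ this answers the question above. Finally, we
give a parity criterion for a superposition of ordinary and merging Boussinesq solitons to be nonsingular
outside a bounded region. It allows $2n$ waves to merge into $n$ exactly when $n$ is odd.
\end{abstract}

\section{Introduction}

This paper concerns the superposition of B\"acklund transformations (BTs) for the good Boussinesq equation (BEq)
\begin{equation}
u_{tt}=-{\textstyle\frac13}u_{xxxx}+(2u^2)_{xx}\ , \label{beq}
\end{equation}
and more generally for the Gelfand--Dickey (GD) hierarchy of order $N\ge2$,
\begin{equation}
L_{t_r}=[(L^{r/N})_+,L]\ ,\qquad L=\partial^N+a_2\partial^{N-2}+\dots+a_N\ ,\qquad a_2=-Nf_x\ . \label{gd}
\end{equation}
The BEq is the case $N=3$, $r=2$, with $u=f_x$. For $N=2$, the Korteweg--de Vries case, the potential $f$
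produced by 2 BTs is a rational function of the three earlier potentials \cite{WE}. Chen's analogous formula for
the BEq \cite{Chen} contains derivatives. Rasin and Schiff \cite{RS} found a second formula, which closes the
superposition of 2 BTs on the pair $(f,f_x)$, and deduced a derivative-free formula for 3 BTs in $f$ alone.
So for the BEq one can trade a field for an extra BT.

We determine this trade-off exactly, for every $N$. Give $f$ and $\partial$ weight $1$ and $a_j$ weight $j$.
We show that $n$ BTs have a superposition principle in the fields of weight at most $w$ if and only if $n+w>N$.
All these principles come from one identity, and those of \cite{RS} are the cases $(N,n,w)=(3,2,2)$ and
$(3,3,1)$. The BT of (\ref{gd}) and its iteration by Wronskians are classical (see for example \cite{HvL}),
and a permutability formula was given by Terng and Wu \cite{TW}. As far as we know, the one-field formula for
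$N>3$ and the sharp threshold are new.

Superposition principles can be read as lattice equations. The lattice GD hierarchy of Nijhoff {\em et al.}
\cite{NPCQ} and its relatives \cite{LN,Dol,TZZ} live on a plaquette, and use a number of fields that grows
with $N$. The potential in this hierarchy is known to satisfy the lattice potential KP equation
\cite{NCWQ,LN}. For $N=3$ there is also a scalar nine-point equation, which Sun, Zhang and Nijhoff \cite{SZN}
recently showed to be consistent on a $3\times3\times3$ cube. Rasin and Schiff obtained a pair of equations for
one field on an elementary cube, and left its integrability open. We give a one-field system for every $N$.
Iterated BTs satisfy it by construction, and our main result on it is the converse: {\em every} nondegenerate
solution comes from iterated BTs, of any seed we please. This gives the general solution in closed form. We also
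find a Lax pair and a complete set of free initial data.

A second question in \cite{RS} concerns merging solitons, in which two solitary waves fuse into one. The authors
found a merger of 6 waves to 3 that is singular only for a finite time, and asked about nonsingular mergers
of 4 waves to 2. Huang, Kodama and Li \cite{HKL} have since classified the BEq solitons that are regular in the
sense of total nonnegativity \cite{KW}, and these contain at most one resonance. Singular solitons have been
studied in \cite{DMC,Hu}. We decide which superpositions have their singularities confined to a bounded region
of the $(x,t)$ plane.

Section 2 contains the superposition principles and the proof that they are sharp. Section 3 deals with the
lattice system and Section 4 with merging solitons. Section 5 lists some remaining problems.

\section{The B\"acklund Transformation and its Superposition Principles}

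All functions of $x$ are meromorphic on a connected domain, and a prime denotes $\partial=\partial_x$. By a
solution we mean a pair $(L,f)$ satisfying (\ref{gd}). We use the following standard facts \cite{HvL,TW}.
The system $Ly=\theta y$, $y_{t_r}=(L^{r/N})_+y$ is compatible, so $y,y',\dots,y^{(N-1)}$ can be prescribed at
any point where $L$ is regular. Each nonzero such $y$ gives a new solution
\begin{equation}
\tilde f=f-s\ ,\qquad \tilde L=(\partial-s)L(\partial-s)^{-1}\ ,\qquad s=y'/y\ . \label{bt}
\end{equation}
For $L=\partial^3-3u\partial+3v$ this is the BT of \cite{RS}. The times are held fixed until Section 4.

Let $y_1,\dots,y_n$ be linearly independent eigenfunctions, with eigenvalues $\theta_1,\dots,\theta_n$. For
$I\subset[n]=\{1,\dots,n\}$, let $W_I$ be the Wronskian of the $y_i$ with $i\in I$, and let $P_I$ be the monic
operator of order $|I|$ that annihilates them. The BTs labelled by $I$ lead to the solution
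$$ f_I=f-\frac{W_I'}{W_I}\ ,\qquad L_I=P_ILP_I^{-1}\ . $$
Write $Ij$ for $I\cup\{j\}$, where $j\notin I$. The function $P_Iy_j=\pm W_{Ij}/W_I$ has logarithmic derivative
$f_I-f_{Ij}$, and so
\begin{equation}
P_{Ij}=(\partial+f_{Ij}-f_I)P_I\ . \label{fac}
\end{equation}
Subtracting two copies of this removes $\partial$:
\begin{equation}
P_{Ij}-P_{Ii}=(f_{Ij}-f_{Ii})P_I\ . \label{diff}
\end{equation}
Applied to $y_i$, this gives
\begin{equation}
P_{Ij}y_i=(f_{Ij}-f_{Ii})\,P_Iy_i\ . \label{key}
\end{equation}
Two known relations follow. The logarithmic derivative of (\ref{key}) is Chen's formula
\begin{equation}
f_{Iij}=f_{Ii}+f_{Ij}-f_I-\frac{f_{Ij}'-f_{Ii}'}{f_{Ij}-f_{Ii}}\ , \label{chen}
\end{equation}
and computing $P_{jk}y_i$ from (\ref{key}) in the two possible orders gives the lattice potential KP equation
\begin{equation}
(f_j-f_i)(f_{jk}-f_{ij})=(f_k-f_i)(f_{jk}-f_{ik})\ . \label{kp}
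\end{equation}
An equivalent, symmetric form is $f_{ij}(f_j-f_i)+f_{jk}(f_k-f_j)+f_{ik}(f_i-f_k)=0$.

For $i\in I$, list the other elements of $I$ as $j_1<j_2<\dots$, and put
\begin{equation}
\pi^I_i=\prod_{r=1}^{|I|-1}\left(f_{j_1\dots j_{r-1}j_r}-f_{j_1\dots j_{r-1}i}\right)\ . \label{pi}
\end{equation}
This product contains no derivatives and does not contain $f_I$. By (\ref{key}),
$P_{I\setminus i}\,y_i=\pi^I_i\,y_i$.

Now divide $L$ by $P_I$, writing $L=MP_I+R$ with differential operators $M,R$, where $R$ has order less than
$|I|$. Then $Ry_i=\theta_iy_i$ for $i\in I$, and these conditions determine $R$. The operator
$(\pi_i^I)^{-1}P_{I\setminus i}$ fixes $y_i$ and annihilates the other $y_j$, $j\in I$. Hence
\begin{equation}
L=MP_I+\sum_{i\in I}\frac{\theta_i}{\pi^I_i}\,P_{I\setminus i}\ . \label{lag}
\end{equation}
Let $\res$ denote the coefficient of $\partial^{-1}$. By (\ref{fac}), $\res(P_{I\setminus i}P_I^{-1})=1$, so
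\begin{equation}
\res\left(LP_I^{-1}\right)=\sum_{i\in I}\frac{\theta_i}{\pi^I_i}\ . \label{master}
\end{equation}
With $\pi_i^I$ written as a ratio of Wronskians, this is a form of variation of parameters, familiar in the
theory of Darboux transformations (compare \cite{OS}). It is the product (\ref{pi}) that turns it into a
superposition principle.

If $|I|=N$ then $M=1$ and $P_I=\partial^N+(f_I-f)\partial^{N-1}+\dots$. The coefficient of $\partial^{N-1}$ in
(\ref{lag}) gives the derivative-free formula for $N$ BTs:
\begin{equation}
f_I-f+\sum_{i\in I}\frac{\theta_i}{\pi^I_i}=0\ ,\qquad |I|=N\ . \label{cube}
\end{equation}
For $N=2$ this is the formula of \cite{WE}. For $N=3$ it is the formula of \cite{RS},
$$
f_{123}=f+\frac{(\theta_3-\theta_2)f_1+(\theta_1-\theta_3)f_2+(\theta_2-\theta_1)f_3}
{(f_2-f_3)f_1f_{23}+(f_3-f_1)f_2f_{13}+(f_1-f_2)f_3f_{12}}\ ,
$$
since by (\ref{kp}) the denominator equals $(f_3-f_2)\pi^I_1$ and each of its cyclic images. For $N=4$ it reads
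$$
f_{1234}=f-\sum_{\rm cyclic}\frac{\theta_1}{(f_2-f_1)(f_{23}-f_{12})(f_{234}-f_{123})}\ .
$$

For fewer BTs, (\ref{master}) involves more fields. Let $J^w$ be the list of fields of weight at most $w$, that
is, $f$ and all $a_j^{(r)}$ with $j+r\le w$. Up to constant factors it contains $f,f',\dots,f^{(w-1)}$.
Thus $J^1=(f)$, $J^2=(f,f')$ and $J^3=(f,f',f'',a_3)$. Write $J^w_I$ for the same list for $(L_I,f_I)$.

\begin{theorem}
Let $N\ge2$, $n\ge2$, $w\ge1$, and let $\theta_1,\dots,\theta_n$ be distinct.
\begin{itemize}
\item If $n+w>N$, then $J^w_{[n]}$ is a universal rational function of the $\theta_i$ and of the $J^w_I$ with
$I\ne[n]$.
\item If $n+w\le N$, then $J^w_{[n]}$ is not a function of these quantities. This remains so if the function
may depend on the seed solution and on the independent variables.
\end{itemize}
\end{theorem}

We begin the proof with a reduction. Comparing coefficients in $\tilde L(\partial-s)=(\partial-s)L$ shows that
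$\tilde a_j$ is a differential polynomial in $s,a_2,\dots,a_N$, homogeneous of weight $j$ when $s$ has weight 1.
Therefore
\begin{equation}
\mbox{$\tilde J^w$ is a polynomial in $J^w$ and $\tilde f,\tilde f',\dots,\tilde f^{(w-1)}$.} \label{red}
\end{equation}
So for the first part we need only find $f_{[n]}^{(r)}$ for $r\le w-1$. Those with $r\le w-2$ are given by
(\ref{chen}) and its derivatives.

To find $f_{[n]}^{(w-1)}$, suppose first that $w\le N$, and put $d=N+1-w$, so $1\le d\le n$. Take the result of
the first $n-d$ BTs as the new seed and relabel the remaining BTs $1,\dots,d$. Put $X=LP_{[d-1]}^{-1}$ and
$\sigma=f_{[d-1]}-f_{[d]}$. The operator $X$ is monic of order $w$. By (\ref{fac}), the coefficients of its
differential part $X_+$ are differential polynomials of weight at most $w$ in the $a_j$ and
$f,f_{[1]},\dots,f_{[d-1]}$, so they are known. If $z'/z=\sigma$, the remainder on dividing $X_+$ by
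$\partial-\sigma$ is $(X_+z)/z$. Hence
$$
\res\left(LP_{[d]}^{-1}\right)=\res\left(X_+(\partial-\sigma)^{-1}\right)=\frac{X_+z}{z}=\sigma^{(w-1)}+\dots\ ,
$$
where the dots are a polynomial in the coefficients of $X_+$ and the derivatives of $\sigma$ of order at most
$w-2$. So (\ref{master}) can be solved for the missing derivative. If $w>N$, we use the identity for $d=1$,
differentiated $w-N$ times.

For the second part, fix the seed and a point $x_0$ where it is regular and no $W_I$ vanishes. Since
$n+w-1\le N-1$, we can change the eigenfunction $y_n$ so that $y_n^{(n+w-1)}(x_0)$ changes by any amount
$\delta$ and the lower derivatives at $x_0$ stay fixed. The quantity $f_I^{(r)}$ involves derivatives of the
$y_i$ of order at most $|I|+r$. So by (\ref{red}), $J_I^w(x_0)$ is unchanged for all $I\ne[n]$. But
$f_{[n]}^{(w-1)}(x_0)$ changes by $-\delta\,W_{[n-1]}(x_0)/W_{[n]}(x_0)$. \done

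It was suggested in \cite{RS} that other equations with $3\times3$ Lax pairs should behave like the BEq. The size
of the Lax pair alone does not ensure this. Consider the constrained KP operators
$L+\sum_\alpha g_\alpha\partial^{-1}h_\alpha$, with $L$ as in (\ref{gd}) and at least one term in the sum.
Their eigenfunctions satisfy
\begin{equation}
Ly+\sum_\alpha g_\alpha\Omega_\alpha=\theta y\ ,\qquad \Omega_\alpha'=h_\alpha y\ , \label{ckp}
\end{equation}
and give BTs by (\ref{bt}) as before \cite{ANP}. The case $N=2$ with one term is the Yajima--Oikawa system,
whose Lax pair is $3\times3$. For these classes of operators {\em there is no $n$ for which $f_{[n]}$ is a
function of the $\theta_i$ and the other $f_I$}.

For $n<N$ the argument just given applies. For $n\ge N$, differentiation of (\ref{ckp}) shows that
$g_1^{(n-N)}$ first appears in $y^{(n)}$, with coefficient $-\Omega_1$. Change $g_1^{(n-N)}(x_0)$ by $\delta$,
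keeping the other Taylor coefficients and all initial values fixed. Then $f_I(x_0)$ is unchanged for $I\ne[n]$,
while $f_{[n]}(x_0)$ changes by
$$ \delta\,\det\left(y_i,y_i',\dots,y_i^{(n-2)},\Omega_{1,i}\right)_{i=1}^n\Big/\,W_{[n]}\ . $$
This is defined and nonzero for generic data, since it is so when all the coefficients vanish, the $y_i$ are
distinct exponentials, and the $\Omega_{1,i}$ are suitable constants. The statement concerns only the potential
$f$ and the BT (\ref{bt}), and does not exclude formulas in other variables.

\section{Lattice Equations for a Single Field}

We now regard (\ref{kp}) and (\ref{cube}) as equations for a complex-valued function $f$ on a box
$$ B=\{m\in{\mathbb Z}^n:\ 0\le m_i\le M_i\}\ ,\qquad n\ge N\ ,\quad 1\le M_i\le\infty\ . $$
Subscripts denote shifts by the unit vectors $e_i$, and $|m|=m_1+\dots+m_n$. Equation (\ref{kp}) is imposed on
every elementary 3-cube and (\ref{cube}) on every elementary $N$-cube. We allow $\theta_i=\theta_i(m_i)$.
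We call $f$ {\em nondegenerate} if $f_i\ne f_j$ on every elementary square, so that no $\pi_i^I$ vanishes.
For $N=n=3$ and constant $\theta_i$ this is the cube system of \cite{RS}. For $N\ge3$ it is overdetermined
even when $n=N$.

BTs give solutions as follows. Take a seed $(L,F)$; in this section $F$ denotes a potential depending on $x$.
Choose functions $y_{i,l}$, $0\le l<M_i$, with
\begin{equation}
(L-\theta_i(l))\,y_{i,l}\in{\rm span}_{\mathbb C}\{y_{i,0},\dots,y_{i,l-1}\}\ . \label{chain}
\end{equation}
Let $W_m$ be the Wronskian of the $y_{i,l}$ with $l<m_i$. If $W_m\not\equiv0$, let $P_m$ be the monic operator
of order $|m|$ annihilating them, and put $F(m)=F-W_m'/W_m$. The kernel of $P_m$ is $L$-invariant, so
$L_m=P_mLP_m^{-1}$ is a differential operator. By (\ref{chain}), $P_my_{i,m_i}$ is an eigenfunction of $L_m$
with eigenvalue $\theta_i(m_i)$. So each edge of $B$ is a BT, and the identities
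(\ref{fac})--(\ref{cube}) hold at every site whenever the potentials in them are defined.

If no $W_m$ vanishes at a point $x_0$ where the seed is regular, then
\begin{equation}
f(m)=f(0)-\frac{W_m'(x_0)}{W_m(x_0)} \label{gen}
\end{equation}
solves the lattice system. It is nondegenerate, because (\ref{key}) gives
$F_j-F_i=\pm WW_{ij}/(W_iW_j)$.

To state the converse, let $S\subset B$ consist of the origin and the points
$$ le_i+e_{i-1}+\dots+e_{i-r}\ ,\qquad 1\le i\le n\ ,\quad 1\le l\le M_i\ ,\quad 0\le r\le N-2\ , $$
where indices are taken modulo $n$, and where for $l=1$ we require $r<i$. Thus $S$ consists of $N-1$ parallel
lines along each axis, with a few points removed near the origin.

\begin{theorem}
Fix any seed and any point $x_0$ at which it is regular.
\begin{itemize}
\item Every nondegenerate solution of (\ref{kp}), (\ref{cube}) on $B$ has the form (\ref{gen}), for some
functions satisfying (\ref{chain}) with all $W_m(x_0)\ne0$.
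\item A nondegenerate solution is determined rationally by its values on $S$.
\item If $\theta_i(l)\ne\theta_j(l')$ whenever $i\ne j$, then generic values on $S$ extend to a nondegenerate
solution.
\end{itemize}
\end{theorem}
Here ``generic'' means outside a hypersurface if $B$ is finite, and outside countably many otherwise.

We build $B$ from the origin one layer at a time. We first add one layer in each of the directions
$1,\dots,n$ in turn, obtaining the unit cube, and then continue in any order that exhausts $B$. Consider the step
that adds the layer $\Phi+e_i$, where $\Phi$ is the face $m_i=l-1$ of the current box. Put $b=(l-1)e_i$, and call
$|p-b|$ the {\em height} of $p\in\Phi$. If $l=1$, then $\Phi$ is the unit cube in the directions $1,\dots,i-1$.
If $l>1$, it extends in all $n-1\ge N-1$ directions other than $i$. In both cases the following hold for each
height $r$ that occurs in $\Phi$.
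\begin{itemize}
\item[(a)] If $r\le N-2$, exactly one $p$ of height $r$ has $p+e_i\in S$. These are all the points of $S$ in the
new layer.
\item[(b)] If $r\ge N-1$, there is a $p$ of height $r$ for which $p-b$ has at least $N-1$ nonzero coordinates.
Then $p+e_i$ is the top vertex of an $N$-cube having $i$ as one of its directions. So (\ref{cube}) gives
$f(p+e_i)$ in terms of old values and new values of smaller height.
\item[(c)] Any two points of height $r$ are joined by a sequence of moves $q+e_j\to q+e_k$ within $\Phi$.
By nondegeneracy, (\ref{kp}) at $q$ gives $f(q+e_k+e_i)$ in terms of $f(q+e_j+e_i)$, old values, and the value
$f(q+e_i)$ of height $r-1$.
\end{itemize}
By induction on the height, the new layer is determined by the old box and the values on $S$. This proves the
second statement.

For the first, add a constant to $F$ so that $F(x_0)=f(0)$. Suppose the given solution $f$ has been represented
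on the current box, with all $W_m(x_0)\ne0$. Then $L_b$ and $P_b$ are regular at $x_0$. Let $z$ solve
$L_bz=\theta_i(l-1)z$ with $z(x_0)=1$. The values $z'(x_0),\dots,z^{(N-1)}(x_0)$ are still free. Let $y_{i,l-1}$
be any solution of $P_by=z$. Then $P_b(L-\theta_i(l-1))y_{i,l-1}=0$, which is (\ref{chain}).

For $p\in\Phi$ of height $r$, put $z_p=P_py_{i,l-1}$. By (\ref{fac}), $z_p$ is obtained from $z$ by a monic
operator of order $r$, regular at $x_0$ and independent of $z$. Also
\begin{equation}
W_{p+e_i}=\pm W_pz_p\ ,\qquad F(p+e_i)=F(p)-z_p'/z_p\ , \label{z1}
\end{equation}
and (\ref{key}) reads
\begin{equation}
z_{p+e_j}=\big(F(p+e_j)-F(p+e_i)\big)\,z_p\ . \label{z2}
\end{equation}
We arrange, by induction on the height $r$, that $z_p\ne0$ and $F(p+e_i)=f(p+e_i)$ at $x_0$.

Suppose this holds below height $r$. For $r\ge1$, (\ref{z2}) and the nondegeneracy of $f$ give $z_p(x_0)\ne0$ at
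height $r$; for $r=0$ this is our normalization. Next we obtain $F(p+e_i)=f(p+e_i)$ at $x_0$ for one $p$ of
height $r$. If $r\le N-2$, take the point in (a). The free value $z^{(r+1)}(x_0)$ occurs in $z_p'(x_0)$ with
coefficient 1, and affects neither $z_p(x_0)$ nor anything already arranged. By (\ref{z1}) we can choose it to get
equality. If $r\ge N-1$, equality holds at the point in (b), because $F$ and $f$ both satisfy (\ref{cube}). In
both cases (c) spreads the equality to all points of height $r$, because $F$ and $f$ both satisfy (\ref{kp}).
This completes the induction. By (\ref{z1}) the new Wronskians do not vanish at $x_0$, so the first statement
follows.

For the third statement it is enough to treat finite $B$. We first produce one nondegenerate solution. If
$\theta_i(l)$ has not occurred earlier in direction $i$, let $y_{i,l}$ be a nonzero eigenfunction. Otherwise solve
$(L-\theta_i(l))y_{i,l}=y_{i,l'}$, where $l'$ is its latest earlier occurrence. These functions form Jordan chains
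for distinct eigenvalues, so they are linearly independent. Hence no $W_m$ vanishes at a generic point, which we
take as $x_0$, and (\ref{gen}) is a nondegenerate solution.

Now perturb its values on $S$ and repeat the construction of the $y_{i,l}$. This uses only the values on $S$, and
depends continuously on them if the unused initial values are kept fixed. For small perturbations all
$W_m(x_0)$ stay nonzero. So all data in a nonempty open set extend to nondegenerate solutions. The rational
functions of the data defined by (a)--(c) therefore satisfy all the equations identically, and no denominator or
difference $f_i-f_j$ vanishes identically. \done

The theorem shows that the system is consistent in every dimension $n\ge N$, with general nondegenerate solution
(\ref{gen}). We note three further consequences.
\begin{itemize}
\item There are no other derivative-free superposition identities. Any such identity, valid for all choices of
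eigenfunctions, holds on every nondegenerate solution of (\ref{kp}), (\ref{cube}). Counting $S$ for the unit cube,
exactly $1+(N-1)n-\frac12(N-1)(N-2)$ of the $2^n$ potentials are independent when the $\theta_i$ are distinct.
\item For $N=3$, putting $u(m)=F(m)'|_{x_0}$ lifts every nondegenerate solution of the cube system to a solution
of the two-field plaquette system of \cite{RS}. So eliminating the second field introduces no new nondegenerate
solutions.
\item We may take a seed with constant coefficients, and then the $y_{i,l}$ are exponential polynomials. For
$N=3$ and generic distinct parameters they can be taken to be sums of three exponentials. Thus the Wronskian
formula for merging solitons, with complex coefficients, is the general solution of the lattice system.
\end{itemize}

We turn to the Lax pair. Equations (\ref{diff}) and (\ref{lag}) suggest the linear system
\begin{equation}
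\psi_i-\psi_j=(f_i-f_j)\psi\ ,\qquad
\psi_I+\sum_{i\in I}\frac{\theta_i}{\pi_i^I}\,\psi_{I\setminus i}=\lambda\psi\quad(|I|=N)\ , \label{lax}
\end{equation}
whose coefficients involve only $f$ and the $\theta_i$. For a site $m$, put $\chi_r=\psi(m+e_1+\dots+e_r)$. Call
(\ref{lax}) {\em compatible} if, for every $m$ and every $\lambda$, arbitrary values of
$\chi_0,\dots,\chi_{N-1}$ extend to a solution on $m+{\mathbb Z}_{\ge0}^n$.

\begin{theorem}
Let $f$ be a nondegenerate function on ${\mathbb Z}^n$ or ${\mathbb Z}^n_{\ge0}$. The system (\ref{lax}) is
compatible if and only if $f(m)+c(|m|)$ satisfies (\ref{kp}), (\ref{cube}) for some function $c$.
\end{theorem}

The function $c$ must be allowed, since adding it does not change (\ref{lax}). Suppose $f$ is a solution, and
represent it by Theorem 2 on the orthant with corner $m$. If $L\varphi=\lambda\varphi$, then
$\psi(m+p)=(P_p\varphi)(x_0)$ satisfies (\ref{lax}), by (\ref{diff}) and (\ref{lag}). The values
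$\chi_0,\dots,\chi_{N-1}$ are related to $\varphi(x_0),\dots,\varphi^{(N-1)}(x_0)$ by a unitriangular matrix, so
they are arbitrary.

Conversely, suppose (\ref{lax}) is compatible. Sum $\psi_{ij}-\psi_{ik}=(f_{ij}-f_{ik})\psi_i$ cyclically over
$i,j,k$. Since $\psi_i-f_i\psi$ is independent of $i$, we get $\psi\sum_{\rm cyclic}(f_{ij}-f_{ik})f_i=0$, which
gives (\ref{kp}).

Next fix $m$, and say that $p\ge m$ has level $|p-m|$. Let $p,q$ have level $r\ge1$ and let $\hat p$ be any site of
level $r-1$. Summing the first equation of (\ref{lax}) along a sequence of moves from $p$ to $q$ gives
\begin{equation}
\psi(p)-\psi(q)=\big(f(p)-f(q)\big)\psi(\hat p)+\dots\ . \label{tel}
\end{equation}
Here and below the dots denote a linear combination of values of $\psi$ at levels lower than those displayed, with
coefficients independent of $\psi$ and $\lambda$. In particular every value of level $r\le N$ is $\chi_r$ plus a
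combination of $\chi_0,\dots,\chi_{r-1}$.

Let $D^I$ be the left side of (\ref{cube}), and $Q^I$ the left side of the second equation in (\ref{lax}). By
(\ref{tel}), for any $p$ of level $N$,
\begin{equation}
Q^I=\psi(p)+\big(D^I+f-f(p)\big)\psi(\hat p)+\dots\ . \label{Q}
\end{equation}
For two sets $I,K$ this gives $0=Q^I-Q^K=(D^I-D^K)\chi_{N-1}+\dots$. So $D^I=D$ does not depend on $I$, and we
drop the superscripts. Now use (\ref{Q}) at $m+e_i$ and at $m+e_j$, with the same site $p$. Since
$Q=\lambda\psi$, we obtain
$$ 0=Q_i-Q_j-(f_i-f_j)Q=(D_i-D_j)\chi_N+\dots\ . $$
By (\ref{lax}), $\chi_N$ is $\lambda\chi_0$ plus a $\lambda$-independent combination of
$\chi_0,\dots,\chi_{N-1}$. Take $\chi_0=1$, $\chi_1=\dots=\chi_{N-1}=0$ and vary $\lambda$; this gives $D_i=D_j$.
So $D$ is a function of $|m|$ alone, and it is removed by any $c$ with $c(|m|+N)-c(|m|)=-D$. \done

\section{Merging Solitons of the Boussinesq Equation}

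We return to (\ref{beq}), with the seed $f=\beta x$, $\beta>0$. Take real parameters
$\theta_1<\dots<\theta_n$ with $\theta_i^2<4\beta^3$, and let $\mu_i^-<\mu_i^0<\mu_i^+$ be the roots of
$\mu^3-3\beta\mu=\theta_i$. The cubic increases on its outer branches and decreases on the middle one, so
\begin{equation}
\mu_i^-<\mu_j^-<\mu_j^0<\mu_i^0<\mu_i^+<\mu_j^+\qquad\mbox{for } i<j\ . \label{order}
\end{equation}
Put $E(\mu)=e^{\mu x+\mu^2t}$. Up to an irrelevant factor depending on $t$, we take eigenfunctions
$$ y_i=\sum_{\mu\in\Lambda_i}C_\mu E(\mu)\ ,\qquad \Lambda_i\subset\{\mu_i^-,\mu_i^0,\mu_i^+\}\ , $$
with real nonzero $C_\mu$. Either $|\Lambda_i|=2$ (an ordinary soliton) or $|\Lambda_i|=3$ (a merging soliton);
both may be singular on their own. The superposition is $u=\beta-(\log W)_{xx}$, where
\begin{equation}
W=\sum_{\mu_1\in\Lambda_1,\dots,\mu_n\in\Lambda_n}\ \prod_{i<j}(\mu_j-\mu_i)\ \prod_iC_{\mu_i}E(\mu_i)\ .
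\label{W}
\end{equation}
Its singularities are the real zeros of $W$.

Let $\Gamma$ be the graph on $[n]$ in which $i<j$ are joined when $\mu_i^-\in\Lambda_i$ and
$\mu_j^+\in\Lambda_j$. By (\ref{order}) this says that $\Lambda_i$ and $\Lambda_j$ cross. So the non-crossing
condition of \cite{HKL} is that $\Gamma$ has no edges.

\begin{theorem}
The constants $C_\mu$ can be chosen so that $u$ is nonsingular outside a bounded region of the $(x,t)$ plane if
and only if every vertex of $\Gamma$ has even degree. In that case their signs are determined up to the changes
$y_i\to-y_i$, and their absolute values are arbitrary.
\end{theorem}

The proof starts with the usual analysis of dominant exponentials, as in \cite{RS,KW,DMC}. Two exponentials
$E(p),E(q)$ of $y_i$, with $p<q$, are equal on the line $x=-(p+q)t$. On that line
\begin{equation}
\mu x+\mu^2t=t\,\big((\mu-p)(\mu-q)-pq\big)\ . \label{dom}
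\end{equation}
Call a half of this line a {\em ray} of $y_i$ if $E(p),E(q)$ are the largest exponentials of $y_i$ there. An
ordinary soliton has one incoming ray ($t<0$) and one outgoing ray ($t>0$). A merging soliton has incoming rays
for the pairs $(\mu_i^-,\mu_i^0)$ and $(\mu_i^0,\mu_i^+)$, and an outgoing ray for $(\mu_i^-,\mu_i^+)$. The
velocity $-(p+q)$ is the third root of the cubic, so all the rays of $y_1,\dots,y_n$ are distinct.

In a small sector about a direction that is not a ray, one term of (\ref{W}) dominates, and $W$ has no zeros far
from the origin. In a small sector about a ray of $y_i$, each other $y_j$ has a single dominant exponent $\mu_j$.
There $W$ is a nonvanishing multiple of
$$ E(p)+\rho E(q)+\varepsilon\ ,\qquad \rho=\frac{C_q}{C_p}\prod_{j\ne i}\frac{q-\mu_j}{p-\mu_j}\ , $$
where $\varepsilon$ and its derivatives, divided by $E(p)+E(q)$, decay exponentially with the distance from the
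origin. If $\rho>0$, there are no distant zeros in the sector, and $u$ approaches the solitary wave
$$ \beta-\frac{(q-p)^2}{4}\,{\rm sech}^2\,\frac{(q-p)\big(x+(p+q)t\big)+\log\rho}{2}\ . $$
If $\rho<0$, then far from the origin $W$ has opposite signs on the two edges of the sector, so its zero set is
unbounded. Finitely many sectors cover all directions. Hence the singular set is bounded exactly when $\rho>0$ for
every ray.

We have $\sgn\rho=(-1)^\nu\sgn(C_pC_q)$, where $\nu$ counts the $j\ne i$ with $p<\mu_j<q$. By (\ref{dom}),
$\mu_j$ minimizes $(\mu-p)(\mu-q)$ over $\Lambda_j$ on an incoming ray, and maximizes it on an outgoing ray. So $j$
is counted on an incoming ray when $\Lambda_j$ meets the interval $(p,q)$, and on an outgoing ray when
$\Lambda_j$ lies inside it.

The rays of $y_i$ join the elements of $\Lambda_i$ in a cycle of length 2 or 3, and the numbers $\nu$ do not depend
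on the $C_\mu$. So the signs in $y_i$ can be chosen to make all its $\rho$ positive exactly when the sum of $\nu$
over its rays is even, and the choice is then unique up to an overall sign. We compute the contribution of each
$j$ to this sum from (\ref{order}).
\begin{itemize}
\item Let $j>i$. Then $\Lambda_j$ meets $(p,q)$ exactly when $p=\mu_i^-$, and lies inside it exactly when also
$\mu_j^+\notin\Lambda_j$. If $\mu_i^-\notin\Lambda_i$, the contribution is 0. Otherwise just one incoming and one
outgoing ray have $p=\mu_i^-$, and the contribution is 1 if $\mu_j^+\in\Lambda_j$ and 2 if not.
\item Let $j<i$. Then $\Lambda_j$ meets $(p,q)$ exactly when $q=\mu_i^+$, and lies inside it exactly when also
$\mu_j^-\notin\Lambda_j$. In the same way, the contribution is odd exactly when $\mu_i^+\in\Lambda_i$ and
$\mu_j^-\in\Lambda_j$.
\end{itemize}
So the sum has the parity of the degree of $i$ in $\Gamma$. \done

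For $n$ merging solitons $\Gamma$ is the complete graph. Thus, among these solutions, {\em $2n$ waves can merge
into $n$ with a bounded singular set if and only if $n$ is odd}. The signs of the three coefficients of $y_i$ must
then be $\pm(1,(-1)^{i-1},1)$. For $n=3$ these are the signs in the example of \cite{RS}. For $n=2$ a merger of 4
waves to 2 is impossible even if transient singularities are allowed.

These are the only obstructions on the numbers of waves. With $k$ merging and $l$ ordinary solitons there are
$2k+l$ incoming and $k+l$ outgoing waves. Give the merging solitons the smallest parameters. If $k$ is even and
$l\ge1$, let the next soliton have $\Lambda=\{\mu^-,\mu^+\}$. Let all remaining solitons have
$\Lambda=\{\mu^-,\mu^0\}$. Unless $k$ is even and $l=0$, the graph $\Gamma$ is then a complete graph of odd order
together with isolated vertices, and the theorem applies.

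\section{Conclusion}

The superposition principles of the BEq belong to a family given by the single identity (\ref{master}), and
$n+w>N$ is the exact condition for such a principle to exist. The member of the family that uses only the
potential is a lattice system for one field. It is consistent in every dimension, it has a Lax pair, and all its
nondegenerate solutions are given by Wronskians. For the BEq, parity decides when the singularities of a
superposition of solitons can be confined to a bounded region.

Several problems remain. We have not treated the lattice systems with $w>1$, or the exact growth of the degree of
$f(m)$ in the initial data. Theorem 4 assumes distinct parameters with real roots, and says nothing about the shape
of the bounded singular set. It would be interesting to know how many components this set can have, and how short
the singular period of a merger can be.

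\end{document}
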